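\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Local Hamiltonians for cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

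\begin{document}
\maketitle

\begin{abstract}
We ask which cellular automata can be run exactly by a time-independent Hamiltonian of finite range, on periodic lattices of any dimension and with ancillas allowed. For a reversible classical automaton, this is possible if and only if the automaton has finite order. For a quantum automaton with an algebraic local rule, it is possible only if the automaton does not propagate information. In one dimension we obtain the same conclusions on the infinite chain, and Schanuel's conjecture would remove the hypothesis on the local rule. This work settles the finite-range form of 't~Hooft's locality problem, and answers the finite-range form of a question of Zimbor\'as et al.\ for all propagating automata with algebraic rules.
\end{abstract}

\section{Introduction}

There are two standard models of local dynamics on a lattice of finite quantum systems. A local Hamiltonian acts in continuous time and has an approximate light cone \cite{LR}. A quantum cellular automaton acts in discrete time and has a strict one \cite{SW}; see Farrelly \cite{Farrelly} for a survey. The difficulty of passing from the second model to the first goes back to the Hamiltonian computers of Benioff \cite{Benioff}, Feynman \cite{Feynman} and Margolus \cite{Margolus}. Margolus kept his Hamiltonian local by giving up synchronous updating.

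Let $W$ be the unitary matrix that advances an automaton by one step on a finite periodic lattice. It has many logarithms, and the question is whether we can write
\[
W=e^{-\ii H},\qquad H=\sum_x h_x,
\]
where $h_x$ acts near the site $x$ and does not depend on time or on the size of the lattice. For reversible classical automata, finding such a Hamiltonian density is the locality problem in 't~Hooft's cellular automaton interpretation of quantum mechanics \cite{tHooft}. For quantum automata, the question is the subject of Zimbor\'as, Farrelly, Farkas and Masanes \cite{ZFFM}.

Zimbor\'as et al.\ showed that a fractal Clifford automaton has no generator with decaying interactions, because it has no local conserved quantities. They also constructed generators with infinite, decaying tails for quasi-free fermionic automata in one dimension. Wilming and Werner \cite{WW} proved that a Hamiltonian with a strict light cone at \emph{all} times has no interactions. These results leave open whether the tails of an interacting finite-range evolution can cancel at integer times. They also leave open whether ancillas help. With ancillas serving as clocks, time-independent Hamiltonians can compute asynchronously \cite{NW}, and can approximate driven dynamics if the clocks grow with the required accuracy \cite{Mooney}.

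In this paper, we treat the finite-range problem in every dimension, allowing a finite-dimensional ancilla at each site. We prove that a reversible classical automaton can be run by such a Hamiltonian if and only if it has finite order (Theorem~\ref{Thm:Classical}). The negative half holds for every encoding of the configurations, and even for a read-out with bounded error. We then prove that a quantum automaton with an algebraic local rule can be run only if it is \emph{localized}, that is, only if it obeys a Lieb--Robinson bound that is uniform in time (Theorem~\ref{Thm:Main}). Algebraic rules include all classical and Clifford automata and all circuits of Clifford, $T$ and Toffoli gates. In one dimension, these conclusions also hold for translation-invariant Hamiltonians on the infinite chain (Theorem~\ref{Thm:Chain}). For rules with transcendental entries our result is conditional: we prove localization assuming Schanuel's conjecture (Theorem~\ref{Thm:Schanuel}).

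The proofs are spectral. The return of the ancillas to their initial state is an instance of $K$-fractional revival in the sense of Chan et al.\ \cite{Chan}, and we use their partition of the eigenvalues $\theta$ by the value of $e^{-\ii\theta}$. Integrality arguments for periodic quantum walks are due to Godsil \cite{Godsil}, and Godsil, Mullin and Roy \cite{GMR} applied the Gelfond--Schneider theorem to walks with algebraic transition matrices. We need to control all lattice sizes at once, with arbitrary real couplings. For this we use Baker's theorem twice: first to confine the energies to one finitely generated group, and then to deform the couplings so that every power of $W$ is reached in bounded time.

\section{Preliminaries}

We write $\Lambda_L=(\Z/L\Z)^d$ and measure distance in the maximum norm. Each site carries a \textsl{data} space $\C^q$ and an \textsl{ancilla} space $\C^{q'}$, whose first basis vector is $e_0$. The case $q'=1$ is the case without ancillas. Let $V_L$ be the isometry that adjoins to a data state on $\Lambda_L$ the ancilla state $e_0$ at every site. A matrix is \textsl{algebraic} if its entries lie in the field $\Qb$ of algebraic numbers.

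\begin{definition}
Fix a finite list of Hermitian operators on the data and ancillas in a box $\{0,\ldots,R\}^d$, and an infinite set $\cL$ of integers greater than $R$. A \textsl{lattice Hamiltonian} $H$ is a family
\[
H_L=\sum_{x\in\Lambda_L}h_{L,x},\qquad L\in\cL,
\]
in which each $h_{L,x}$ is the translate by $x$ of some member of the list. If the list has one member, then $H$ is \textsl{translation invariant}.
\end{definition}

A \textsl{quantum cellular automaton} of radius $r$ is a $*$-automorphism $\alpha$ of the algebra of local data operators on $\Z^d$ that commutes with translations and maps operators at a site $x$ to operators supported within distance $r$ of $x$. Its inverse also has radius $r$. The \textsl{local rule} of $\alpha$ consists of the images of the matrix units $e_{ij}$ at the origin, and $\alpha$ is \textsl{algebraic} if these images are.

For $L>4r$, the local rule defines an automorphism $a\mapsto W_L^*aW_L$ on $\Lambda_L$, where the unitary $W_L$ is unique up to a phase \cite{SW}. If $\alpha$ is algebraic, then the linear equations $aW_L=W_L\alpha(a)$, with $a$ a matrix unit, have algebraic coefficients. So we may choose $W_L$ to be algebraic.

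\begin{definition}
A lattice Hamiltonian $H$ \textsl{simulates} $\alpha$ if, for each $L\in\cL$, there is a phase $\zeta_L$ such that
\begin{equation}\label{Eqn:Sim}
e^{-\ii H_L}V_L=\zeta_LV_LW_L.
\end{equation}
\end{definition}

Rescaling $H$ accounts for any other length of the time step. If $K$ is the set of basis states with all ancillas in $e_0$, then (\ref{Eqn:Sim}) says that the weighted graph with adjacency matrix $H_L$ has $K$-fractional revival \cite{Chan}, with block $\zeta_LW_L$.

\begin{definition}
We say $\alpha$ is \textsl{localized} if for every $\mu>0$ there is a constant $C$ such that
\[
\big\|[\alpha^k(a),b]\big\|\leq C\|a\|\,\|b\|\,e^{-\mu\rho}\qquad\text{for all }k\in\Z,
\]
whenever $a$ acts on one site and $b$ is a local operator supported at distance $\rho$ from that site.
\end{definition}

\begin{example}
On a chain of qubits, let $P_x$ be the projection onto the state $11$ at the sites $x$ and $x+1$. If $e^{-\ii\omega}=(3+4\ii)/5$, then $\omega\sum_xP_x$ simulates an algebraic automaton of infinite order. If $\mathtt{X}_x$ flips an ancilla qubit at $x$, then $\pi\sum_xP_x\otimes\mathtt{X}_x$ simulates the product of the gates $I-2P_x$, and the ancillas leave $e_0$ between integer times. Both automata are localized, since their gates commute.
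\end{example}

It is convenient to forget the geometry and retain only the finiteness of the set of couplings.

\begin{definition}
A \textsl{uniform family} is a family of matrices
\[
A_n(c)=\sum_{j=1}^{\nu}c_jQ_{n,j},\qquad c\in\R^\nu,
\]
where the $Q_{n,j}$ are Hermitian with entries in $\Z[\ii]$. The order of $A_n(c)$ may depend on the index $n$, but $\nu$ may not.
\end{definition}

Every lattice Hamiltonian has the form $H_L=A_L(c^\circ)$ for a uniform family, where $c^\circ$ lists the real and imaginary parts of the entries of the local terms. Other values of $c$ give other lattice Hamiltonians of the same range. The \textsl{double} of a uniform family is the uniform family
\[
A_n(c)\otimes I-I\otimes\overline{A_n(c)}.
\]
Its eigenvalues are the differences of eigenvalues of $A_n(c)$, and its transition matrix is $U\otimes\overline{U}$, where $U=e^{-\ii A_n(c)}$.

We use the following two theorems.

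\begin{theorem}[Baker {\cite[Theorem~2.1]{Baker}}]\label{Thm:Baker}
Let $x_1,\ldots,x_m$ be complex numbers such that each $e^{x_j}$ is algebraic. If they are linearly independent over $\Q$, then they are linearly independent over $\Qb$.
\end{theorem}

\begin{theorem}[Lieb--Robinson bound \cite{LR,HK,NSY}]\label{Thm:LR}
Let $\mu>0$. Let $G$ be the evolution over a time $T$ under a piecewise constant Hamiltonian $\sum_Zh_Z(t)$ on $\Lambda_L$, where $h_Z(t)$ is supported on $Z$ and
\[
\sum_{Z\ni x}|Z|\,e^{\mu\diam Z}\sup_t\|h_Z(t)\|\leq J\qquad\text{for every site }x.
\]
If $a$ is supported on $S$ and $b$ is supported at distance $\rho$ from $S$, then
\[
\big\|[G^*aG,b]\big\|\leq 2|S|\,\|a\|\,\|b\|\,e^{2JT-\mu\rho}.
\]
\end{theorem}

For bounded terms of finite range, the hypothesis holds for every $\mu$. In that case we also use a standard consequence \cite{NSY}: for bounded $T$ and $|S|$, deleting the terms at distance more than $\rho$ from $S$ changes $G^*aG$ by $O(\|a\|e^{-\mu\rho})$, for every $\mu$ and uniformly in $L$.

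\section{Periods and classical automata}

In this section, we show that a uniform family with fixed couplings supports only finitely many periods. This is enough to settle the classical problem.

\begin{lemma}\label{Lem:Denominators}
Fix a uniform family, a vector $c\in\R^\nu$ and a finite-dimensional $\Q$-subspace $\cV$ of $\R$. The eigenvalues of the matrices $A_n(c)$ that lie in $\cV$ generate a finitely generated group.
\end{lemma}
\begin{proof}
Let $\cR$ be the $\Q$-algebra generated by $\ii$, the numbers $c_j$ and $\cV$. It is a finitely generated domain. By the Nullstellensatz, its maximal ideals have zero intersection and its residue fields are number fields. Since $\cV$ has finite dimension, there are finitely many homomorphisms $\varphi_1,\ldots,\varphi_l$ from $\cR$ to number fields whose kernels meet $\cV$ in subspaces with zero intersection. Choose a positive integer $D$ such that every $D\varphi_t(c_j)$ is an algebraic integer.

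Let $\theta\in\cV$ be an eigenvalue of $A_n(c)$. Applying $\varphi_t$ to $\det(\theta I-A_n(c))=0$, we see that $D\varphi_t(\theta)$ is an eigenvalue of a matrix of algebraic integers. Hence it is an algebraic integer. So $(D\varphi_1,\ldots,D\varphi_l)$ embeds the group in question in a finite product of rings of integers of number fields.
\end{proof}

Apply the lemma to the double, with $\cV=\Q\pi$. We obtain a positive integer $p$, independent of $n$, such that any two eigenvalues $\theta$ and $\theta'$ of $A_n(c)$ satisfy
\begin{equation}\label{Eqn:p}
\theta-\theta'\in\Q\pi\quad\Longrightarrow\quad\theta-\theta'\in\frac{2\pi}{p}\Z.
\end{equation}

\begin{theorem}\label{Thm:Periods}
Let $\psi$ be a unit vector and let $D_0,\ldots,D_{N-1}$ be pairwise orthogonal projections, with indices read modulo $N$. If
\[
\big\|D_k\,e^{-\ii kA_n(c)}\psi\big\|^2\geq\tfrac23\qquad\text{for all integers }k\geq0,
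\]
then $N$ divides $p$.
\end{theorem}
\begin{proof}
Let $A_n(c)=\sum_\theta\theta E_\theta$ be the spectral decomposition, and put $Z=\sum_{j=0}^{N-1}e^{2\pi\ii j/N}D_j$. The expectation of $Z$ at time $k$ is
\[
z(k)=\sum_{\theta,\theta'}e^{\ii k(\theta-\theta')}\,\psi^*E_\theta ZE_{\theta'}\psi.
\]
By hypothesis, the real part of $e^{-2\pi\ii k/N}z(k)$ is at least $\frac23-\frac13$ for all $k\geq0$. Its mean over $k$ is therefore non-zero, so some difference $\theta-\theta'$ lies in $2\pi/N+2\pi\Z$. Now apply (\ref{Eqn:p}).
\end{proof}

Let $F$ be a reversible classical cellular automaton on $\Z^d$ with alphabet $\Z/q\Z$. It permutes the configurations $\sigma$ on each $\Lambda_L$, which we identify with the basis vectors $e_\sigma$ of the data space.

\begin{definition}
A lattice Hamiltonian $H$ \textsl{tracks} $F$ if, for each $L\in\cL$, there are unit vectors $\psi_\sigma$ and pairwise orthogonal projections $D_\sigma$, indexed by the configurations on $\Lambda_L$, such that
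\[
\big\|D_{F^k\sigma}\,e^{-\ii kH_L}\psi_\sigma\big\|^2\geq\tfrac23\qquad\text{for all $\sigma$ and all integers }k\geq0.
\]
\end{definition}

The encoding and the read-out may be non-local, the phases are arbitrary, and the ancillas need not return to their initial state.

\begin{theorem}\label{Thm:Classical}
For a reversible cellular automaton $F$ on $\Z^d$, the following are equivalent.
\begin{enumerate}[i.]
\item $F$ has finite order.
\item There is a translation-invariant lattice Hamiltonian with $e^{-\ii H_L}V_Le_\sigma=V_Le_{F\sigma}$ for all large $L$ and all $\sigma$.
\item Some lattice Hamiltonian tracks $F$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $F$ has order $N$. Give each site $N-1$ ancilla registers with alphabet $\Z/q\Z$, and let $S$ be the permutation matrix of
\[
(\sigma,\tau_1,\ldots,\tau_{N-1})\mapsto(\sigma,\ \tau_1+F\sigma,\ \ldots,\ \tau_{N-1}+F^{N-1}\sigma).
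\]
It is a product of commuting local gates, one for each site. Let $g$ be a Hermitian operator on one site such that $e^{-\ii g}$ rotates the $N$ registers one place to the left. Then $H_L=\sum_xS^*g_xS$ is a translation-invariant lattice Hamiltonian. The matrix $e^{-\ii H_L}=S^*\big(\prod_xe^{-\ii g_x}\big)S$ acts by
\[
(\sigma,0,\ldots,0)\mapsto(\sigma,F\sigma,\ldots,F^{N-1}\sigma)\mapsto(F\sigma,F^2\sigma,\ldots,F^N\sigma)\mapsto(F\sigma,0,\ldots,0).
\]
So (i) implies (ii). Clearly (ii) implies (iii).

If (iii) holds, then Theorem~\ref{Thm:Periods} shows that, for every $L\in\cL$, the length of each cycle of $F$ on $\Lambda_L$ divides $p$. Every finite pattern occurs in an $L$-periodic configuration for some $L\in\cL$. Hence $F^p$ is the identity.
\end{proof}

\begin{corollary}\label{Cor:Torsion}
Suppose a lattice Hamiltonian simulates $\alpha$, and each $W_L$ has a power that is scalar. Then $\alpha$ has finite order. In particular, this holds for Clifford automata.
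\end{corollary}
\begin{proof}
By (\ref{Eqn:Sim}), the ratio of two eigenvalues of $W_L$ is $e^{-\ii(\theta-\theta')}$ for some eigenvalues $\theta$ and $\theta'$ of $H_L$. The ratio is a root of unity, so (\ref{Eqn:p}) shows that $W_L^p$ is scalar for all $L\in\cL$.
\end{proof}

\section{The group of energies}
\label{Section:Energies}

For a general quantum automaton, the eigenvalues of $W_L$ are not roots of unity, and there may be no periodic states to use. In this section, we find a substitute for (\ref{Eqn:p}).

Fix a uniform family and $c^\circ\in\R^\nu$. Suppose there are algebraic isometries $V_n$ and algebraic unitaries $W_n$ such that
\begin{equation}\label{Eqn:FR}
e^{-\ii A_n(c^\circ)}V_n=V_nW_n\qquad\text{for all }n.
\end{equation}
Write the spectral decompositions as
\[
A_n(c^\circ)=\sum_\theta\theta E_{n,\theta},\qquad W_n=\sum_uuP_{n,u}.
\]
The eigenvalues $u$ and the projections $P_{n,u}$ are algebraic. For each eigenvalue $u$ of $W_n$, define the non-empty set
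\[
C_{n,u}=\{\theta:E_{n,\theta}V_nP_{n,u}\neq0\}.
\]
Multiplying (\ref{Eqn:FR}) by $E_{n,\theta}$ on the left and by $P_{n,u}$ on the right gives
\begin{equation}\label{Eqn:Class}
e^{-\ii\theta}=u\qquad\text{for }\theta\in C_{n,u}.
\end{equation}
These sets are the classes of the partition in the proof of Theorem~5.1 of \cite{Chan}, restricted to the eigenvalues with $E_{n,\theta}V_n\neq0$. Let $\Gamma$ be the subgroup of $\R$ generated by $2\pi$ and all the sets $C_{n,u}$. By (\ref{Eqn:Class}), $e^{\ii\gamma}$ is algebraic for every $\gamma\in\Gamma$.

Let $\F=\Qb(c^\circ_1,\ldots,c^\circ_\nu)$.

\begin{lemma}\label{Lem:Sums}
There is a finite-dimensional $\Qb$-subspace $\cW$ of $\F$ that contains every element of $\F$ which is a sum of eigenvalues of the matrices $A_n(c^\circ)$.
\end{lemma}
\begin{proof}
Let $t$ be an indeterminate, and let
\[
\cR=\Qb[t,tc^\circ_1,\ldots,tc^\circ_\nu]\subseteq\F[t].
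\]
The field of fractions of $\cR$ is $\F(t)$. By Noether's theorem \cite[Corollary~13.13]{Eisenbud}, the integral closure of $\cR$ in $\F(t)$ is generated as an $\cR$-module by finitely many elements $g_1,\ldots,g_l$. These lie in $\F[t]$, since $\F[t]$ is integrally closed.

If $\theta$ is an eigenvalue of $A_n(c^\circ)$, then $t\theta$ is a root of the characteristic polynomial of $tA_n(c^\circ)$, so it is integral over $\cR$. Hence, if $s\in\F$ is a sum of eigenvalues, then
\[
ts=\sum_jr_jg_j\qquad\text{for some }r_j\in\cR.
\]
The coefficients of $1$ and $t$ in $r_j$ lie in the $\Qb$-span of $1,c^\circ_1,\ldots,c^\circ_\nu$. Comparing coefficients of $t$, we may take $\cW$ to be spanned by the products of these numbers with the coefficients of the $g_j$.
\end{proof}

\begin{theorem}\label{Thm:Gamma}
The group $\Gamma$ is finitely generated.
\end{theorem}
\begin{proof}
Fix $n$ and $u$. The polynomial $\chi(x)=\prod_{\theta\in C_{n,u}}(x-\theta)$ is the unique monic polynomial of least degree satisfying
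\[
\chi\big(A_n(c^\circ)\big)V_nP_{n,u}=0.
\]
Its coefficients are thus the unique solution of a linear system over $\F$, so they lie in $\F$. By Lemma~\ref{Lem:Sums}, the sum of the elements of $C_{n,u}$ lies in $\cW$.

By (\ref{Eqn:Class}), this sum is congruent to $|C_{n,u}|\,\theta$ modulo $2\pi\Z$, for any $\theta\in C_{n,u}$. Therefore $\Gamma$ is contained in the finite-dimensional $\Qb$-space $\cW+\Qb\pi$. By Theorem~\ref{Thm:Baker}, applied to elements of $\ii\Gamma$, the $\Q$-span $\cV$ of $\Gamma$ has finite dimension. Lemma~\ref{Lem:Denominators} completes the proof.
\end{proof}

\section{Deforming the couplings}

Theorem~\ref{Thm:Gamma} places the powers of $W_n$ in a torus whose dimension is bounded independently of $n$. In this section, we show that every point of this torus can be reached in bounded time by switching the couplings a bounded number of times.

A subset of $\R^m$ is \textsl{defined over} the field $\R_{\mathrm{alg}}$ of real algebraic numbers if it is a finite Boolean combination of sets given by polynomial inequalities with coefficients in $\R_{\mathrm{alg}}$. We use the following facts from \cite[Chapters~2 and~5]{BCR}. Projections and connected components of such sets are again defined over $\R_{\mathrm{alg}}$. A non-empty set defined over $\R_{\mathrm{alg}}$ has a point with algebraic coordinates. Any two points of a connected one are joined within it by a continuous path that is $C^1$ outside a finite set of parameters.

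\begin{lemma}\label{Lem:Sumset}
Let $m\geq1$, and let $Y\subseteq\R^m$ be connected and defined over $\R_{\mathrm{alg}}$. Suppose $Y$ contains a point $y^\circ$ such that $1,y^\circ_1,\ldots,y^\circ_m$ are linearly independent over $\Qb$. Then there is an integer $M_0$ such that every point of $\R^m$ is congruent modulo $\Z^m$ to a sum of $M_0$ points of $Y$.
\end{lemma}
\begin{proof}
The set of non-zero $(b_0,b)\in\R\times\R^m$ with $b_0+b\cdot y=0$ for all $y\in Y$ is defined over $\R_{\mathrm{alg}}$. It has no algebraic point, because $y^\circ\in Y$. So it is empty, and no non-zero linear functional is constant on $Y$.

A functional that vanishes on the tangent vectors of all $C^1$ arcs in $Y$ is constant along the paths described above, hence on $Y$. So there are $m$ arcs in $Y$ whose tangent vectors, at suitable interior points, are linearly independent. By the inverse function theorem, the set of sums of $m$ points of $Y$ contains a ball. Adding enough copies of this ball, we obtain a ball that contains a unit cube.
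\end{proof}

\begin{theorem}\label{Thm:Bounded}
Fix a uniform family and $c^\circ\in\R^\nu$. Suppose that
\[
e^{-\ii A_n(c^\circ)}V_n=\zeta_nV_nW_n\qquad\text{for all }n,
\]
where the $V_n$ are algebraic isometries, the $W_n$ are algebraic unitaries, and the $\zeta_n$ are phases. Then there are an integer $M$ and a bounded set $B\subseteq\R^\nu$ with the following property. For every $k\in\Z$ there are $c^{(1)},\ldots,c^{(M)}\in B$ such that, for all $n$,
\[
e^{-\ii A_n(c^{(1)})}\cdots e^{-\ii A_n(c^{(M)})}\,V_n=V_nW_n^k\qquad\text{up to a phase.}
\]
\end{theorem}
\begin{proof}
The double satisfies (\ref{Eqn:FR}) with $V_n\otimes\overline{V_n}$ and $W_n\otimes\overline{W_n}$. Also, a non-zero matrix $G$ is determined up to a phase by $G\otimes\overline{G}$. So it suffices to assume (\ref{Eqn:FR}) and to prove the conclusion without a phase. We use the notation of Section~\ref{Section:Energies}.

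By Theorem~\ref{Thm:Gamma}, $\Gamma$ is free abelian of finite rank. It contains $2\pi$, so it has a basis of the form $2\pi/p,\omega_1,\ldots,\omega_m$, with $p$ a positive integer. Put $y^\circ_j=p\omega_j/2\pi$. Each $\theta\in\Gamma$ then satisfies
\begin{equation}\label{Eqn:Coordinates}
\frac{p\theta}{2\pi}=a_0(\theta)+a(\theta)\cdot y^\circ
\end{equation}
for unique $a_0(\theta)\in\Z$ and $a(\theta)\in\Z^m$. By Theorem~\ref{Thm:Baker}, the numbers $1,y^\circ_1,\ldots,y^\circ_m$ are linearly independent over $\Qb$.

Elements of $C_{n,u}$ differ by multiples of $2\pi$, so $a(\theta)$ has a constant value $a_u$ on $C_{n,u}$. Define
\[
T_n(y)=\sum_ue^{-2\pi\ii\,a_u\cdot y}P_{n,u},\qquad y\in\R^m.
\]
This is a homomorphism from $\R^m/\Z^m$ to the unitary group. By (\ref{Eqn:Class}) and (\ref{Eqn:Coordinates}), we have $T_n(y^\circ)=W_n^p$.

Let $X$ be the set of all $(c,y)\in\R^\nu\times\R^m$ such that
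\begin{equation}\label{Eqn:X}
\prod_{\theta\in C_{n,u}}\Big(A_n(c)-\big(a_0(\theta)+a_u\cdot y\big)I\Big)\,V_nP_{n,u}=0\qquad\text{for all $n$ and $u$.}
\end{equation}
These are polynomial equations in $(c,y)$ with algebraic coefficients. Taking real and imaginary parts and applying Hilbert's basis theorem, we see that $X$ is defined over $\R_{\mathrm{alg}}$. By (\ref{Eqn:Coordinates}), it contains $(pc^\circ/2\pi,y^\circ)$.

If $(c,y)\in X$, then (\ref{Eqn:X}) shows that the columns of $V_nP_{n,u}$ are sums of eigenvectors of $A_n(c)$ with eigenvalues in $\Z+a_u\cdot y$. Hence
\begin{equation}\label{Eqn:Deformed}
e^{-\ii A_n(2\pi c)}V_n=V_nT_n(y)\qquad\text{for all }n.
\end{equation}

Intersect $X$ with a ball about the origin, of integer radius, that contains $(pc^\circ/2\pi,y^\circ)$. Let $X_0$ be the connected component of this point in the intersection, and let $Y$ be the projection of $X_0$ to $\R^m$. If $m\geq1$, take $M_0$ from Lemma~\ref{Lem:Sumset}. If $m=0$, take $M_0=0$.

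Given $k$, write $k=pk'+k''$ with $0\leq k''<p$. Choose points $(c_{(j)},y_{(j)})\in X_0$, for $j=1,\ldots,M_0$, with $\sum_jy_{(j)}\equiv k'y^\circ\pmod{\Z^m}$. By (\ref{Eqn:FR}) and (\ref{Eqn:Deformed}),
\[
e^{-\ii A_n(k''c^\circ)}\prod_{j=1}^{M_0}e^{-\ii A_n(2\pi c_{(j)})}\,V_n=V_nW_n^{k''}\,T_n(k'y^\circ)=V_nW_n^k.
\]
The couplings on the left lie in a bounded set that does not depend on $k$ or $n$.
\end{proof}

\section{Localization}

We now restore the geometry.

\begin{theorem}\label{Thm:Main}
Let $\alpha$ be an algebraic quantum cellular automaton on $\Z^d$. If some lattice Hamiltonian simulates $\alpha$, then $\alpha$ is localized.
\end{theorem}
\begin{proof}
Write $H_L=A_L(c^\circ)$ and choose each $W_L$ to be algebraic. The entries of $V_L$ are $0$ and $1$, so Theorem~\ref{Thm:Bounded} applies. For each $k$ and $L$ it gives a unitary $G$ with $GV_L=V_LW_L^k$ up to a phase. This $G$ is the evolution over time $M$ under a piecewise constant Hamiltonian of range $R$, whose local terms are bounded independently of $k$ and $L$.

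Let $a$ and $b$ be local data operators. We let them act trivially on the ancillas, so that $bV_L=V_Lb$ and $V_L^*b=bV_L^*$. Given $k$, take $L\in\cL$ so large that $[\alpha^k(a),b]$ and the distance between the supports of $a$ and $b$ are the same on $\Lambda_L$ as on $\Z^d$. Then
\[
[\alpha^k(a),b]=[V_L^*G^*aGV_L,\,b]=V_L^*\,[G^*aG,\,b]\,V_L.
\]
Theorem~\ref{Thm:LR} gives the required bound, with a constant that does not depend on $k$.
\end{proof}

Thus no algebraic automaton that carries a signal of non-vanishing strength over unbounded distances has a finite-range Hamiltonian, however slowly the signal moves. The theorem makes no assumption about conserved quantities.

\begin{example}
Let $S$ be the swap of two qubits, and apply the gate $(3I+4\ii S)/5$ first to the even bonds and then to the odd bonds of a chain. With two qubits to a site, this is an algebraic automaton. It is a Trotter step for the Heisenberg chain, and it conserves the total spin.

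On states with a single $1$ among $0$'s, it acts up to a phase as a translation-invariant walk. At momentum $\kappa$, the $2\times2$ matrix of this walk has determinant $1$ and trace $(18-32\cos\kappa)/25$. The spectrum is therefore absolutely continuous, and the particle eventually leaves every finite region with probability tending to one.

Let $a$ flip a qubit at the origin, and let $b$ be the parity of the qubits at distance at least $\rho$ that can be reached in $k$ steps. Applying the commutator to the state $0\cdots0$ shows that $\|[\alpha^{-k}(a),b]\|\to2$ as $k\to\infty$, for every fixed $\rho$. So no lattice Hamiltonian simulates this automaton, whatever its range and whatever the dimension of its ancillas.
\end{example}

\section{The infinite chain}

In this section, $d=1$ and $H$ is translation invariant with local term $h$. We show that exact simulation on $\Z$ forces exact simulation on rings. The Lieb--Robinson bound alone gives this only up to a small error.

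Let $\beta$ be the Heisenberg evolution at time $1$ on the infinite chain. Let $\mathcal{E}$ be the map from quasi-local operators to quasi-local data operators that takes the expectation of every ancilla in $e_0$.

\begin{definition}
We say $h$ \textsl{simulates $\alpha$ on $\Z$} if
\begin{equation}\label{Eqn:SimZ}
\mathcal{E}\big(\beta(a\otimes e_0e_0^*)\big)=\alpha(a)
\end{equation}
for every data operator $a$ on one site, where $e_0e_0^*$ acts on the ancilla at that site.
\end{definition}

Without ancillas, this says that $\beta=\alpha$. The next proof uses Suzuki's quantum transfer matrix \cite{Suzuki}. Its last step is analogous to the fact that the transfer matrix of a matrix product unitary has only one non-zero eigenvalue \cite{CPSV}.

\begin{theorem}\label{Thm:Chain}
Suppose $h$ has range $R$ and simulates on $\Z$ an automaton $\alpha$ of radius $r$. Let $w>2R+4r$. Then (\ref{Eqn:Sim}) holds for $L=w\ell$ and all $\ell\geq3$. Consequently, $\alpha$ is localized if it is algebraic, and $\alpha$ has finite order if it is classical or Clifford.
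\end{theorem}
\begin{proof}
Attach a reference copy of $\C^q$ to each site of $\Lambda_L$. Let $\Omega$ be the standard maximally entangled unit vector of the data and the reference. Put
\[
\psi=e^{-\ii H_L}V_LW_L^*\Omega,\qquad f(L)=|\langle V_L\Omega,\psi\rangle|^2.
\]
Then $f(L)\leq1$, with equality if and only if (\ref{Eqn:Sim}) holds.

With tensor factors in the order data, ancilla, reference, define
\[
P_x=\frac1q\sum_{i,j}\alpha(e_{ij}^x)\otimes(e_0e_0^*)^x\otimes e_{ij}^x,\qquad
\Pi_x=\frac1q\sum_{i,j}e_{ij}^x\otimes(e_0e_0^*)^x\otimes e_{ij}^x.
\]
The $P_x$ are commuting projections whose product projects onto $V_LW_L^*\Omega$. The $\Pi_x$ are commuting projections whose product projects onto $V_L\Omega$. Hence
\begin{equation}\label{Eqn:Fidelity}
f(L)=\tr\Big(e^{-\ii H_L}\Big(\prod_xP_x\Big)e^{\ii H_L}\prod_x\Pi_x\Big).
\end{equation}

We first show that $f(L)\to1$. The evolutions of an operator at $x$ on the ring and on the chain are both within $O(e^{-L})$ of its evolution under the terms within distance $L/4$ of $x$. So (\ref{Eqn:SimZ}) gives
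\[
V_L^*e^{\ii H_L}\Pi_xe^{-\ii H_L}V_L=V_L^*P_xV_L+O(e^{-L}),
\]
and therefore $\langle\psi,\Pi_x\psi\rangle=1-O(e^{-L})$. Since $I-\prod_x\Pi_x\leq\sum_x(I-\Pi_x)$, we get $f(L)=1-O(Le^{-L})$.

Next we show that $f$ is a power sum. Divide the ring into $\ell$ cells of $w$ sites. Write $H_L=H'+H''$, where $H'$ collects the terms inside cells and $H''$ collects those that cross a boundary. Terms at different boundaries have disjoint supports. In the same way, $\prod_xP_x$ is a product of operators inside cells and operators at the boundaries. Let $f_N(\ell)$ be the result of replacing $e^{\pm\ii H_L}$ in (\ref{Eqn:Fidelity}) by
\[
\big(e^{\pm\ii H'/N}e^{\pm\ii H''/N}\big)^N.
\]
By the Lie--Trotter formula, $f_N(\ell)\to f(w\ell)$ as $N\to\infty$.

At each boundary there are $2N$ Trotter factors, each within $O(1/N)$ of the identity. Across that boundary, each can be written as
\[
I\otimes I+\sum_{j=1}^{s}a_j\otimes b_j,\qquad\|a_j\|,\|b_j\|\leq C/\sqrt N,
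\]
with $s$ and $C$ independent of $N$. The boundary factor of $\prod_xP_x$ is a sum of a fixed number of tensor products. Expand all these sums, using the same expansions at every boundary. Let $\iota$ denote a choice of one summand from each of the $2N+1$ factors at a boundary. The trace then factors over the cells, and
\[
f_N(\ell)=\tr(M_N^\ell),
\]
where $M_N(\iota,\iota')$ is the trace of the ordered product of the operators acting on a cell with the choices $\iota$ and $\iota'$ at its two ends.

Let $|\iota|$ count the Trotter factors in which $I\otimes I$ was not chosen. The Trotter factors inside a cell are unitary, so $|M_N(\iota,\iota')|\leq C_1(C/\sqrt N)^{|\iota|+|\iota'|}$. Therefore
\[
\sum_{\iota,\iota'}|M_N(\iota,\iota')|^2\leq C_2\big(1+sC^2/N\big)^{4N}\leq C_3,
\]
with constants independent of $N$. List the eigenvalues of $M_N$ by decreasing modulus, padded with zeros. By Schur's inequality, the $j$-th has modulus at most $\sqrt{C_3/j}$. Pass to a subsequence along which the $j$-th eigenvalue converges, for each $j$, to some $\lambda_j$. Dominated convergence gives
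\[
f(w\ell)=\sum_{j\geq1}\lambda_j^\ell\qquad\text{for }\ell\geq3.
\]

Consider any sequence that is $O(j^{-1/2})$ and has largest modulus $\varrho>0$. By Dirichlet's approximation theorem, there is a sequence $\ell\to\infty$ along which its $\ell$-th power sum, divided by $\varrho^\ell$, tends to the number of terms of modulus $\varrho$. Since $f(w\ell)\to1$, we conclude that $|\lambda_1|=1>|\lambda_2|$. Then $\lambda_1^\ell\to1$, so $\lambda_1=1$. If $\lambda_2\neq0$, the same observation applied to $(\lambda_j)_{j\geq2}$ gives $f(w\ell)>1$ for some $\ell$, which is impossible. Hence $f(w\ell)=1$ for all $\ell\geq3$.

The last assertion follows from Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Torsion}.
\end{proof}

\begin{corollary}
Let $\alpha$ be an algebraic automaton on $\Z$ that is not localized. For all $R$, $q'$ and $J$ there is an $\varepsilon>0$ with the following property. If $h$ has range $R$, ancilla dimension $q'$ and norm at most $J$, then the two sides of (\ref{Eqn:SimZ}) differ in norm by at least $\varepsilon$ for some $a$ of norm one.
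\end{corollary}
\begin{proof}
These $h$ form a compact set, on which $\beta(a\otimes e_0e_0^*)$ is a uniform limit of finite-volume evolutions. So the largest error is a continuous function of $h$. By Theorem~\ref{Thm:Chain}, it is never zero.
\end{proof}

We do not know whether Theorem~\ref{Thm:Chain} holds on $\Z^d$ for $d\geq2$. In those dimensions our results assume exact simulation on infinitely many tori.

\section{Transcendental rules}

Schanuel's conjecture asserts that if $x_1,\ldots,x_m\in\C$ are linearly independent over $\Q$, then
\[
\trdeg_\Q\Q(x_1,\ldots,x_m,e^{x_1},\ldots,e^{x_m})\geq m.
\]
In this section, we show that it removes the hypothesis on the local rule from Theorem~\ref{Thm:Main}. Nothing in the earlier sections depends on it.

We replace the deformation of the couplings by an infinitesimal one. For a derivation $\partial$ of the field $\C$, define
\[
\eta_\partial(\theta)=\ii e^{\ii\theta}\,\partial(e^{-\ii\theta})-\partial\theta.
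\]
This is an additive function of $\theta$. The next lemma is a routine consequence of Ax's theorem \cite[Theorem~3]{Ax}, which we state first. Let $\Delta$ be a set of derivations of a field of characteristic zero, with common field of constants $\F_0$. Suppose $x_1,\ldots,x_l$ are linearly independent over $\Q$ modulo $\F_0$, and $z_1,\ldots,z_l$ are non-zero and satisfy $\partial z_j=z_j\,\partial x_j$ for all $\partial\in\Delta$. Then
\[
\trdeg_{\F_0}\F_0(x_1,\ldots,x_l,z_1,\ldots,z_l)\geq l+\operatorname{rank}(\partial x_j)_{\partial\in\Delta,\,j}.
\]

\begin{lemma}\label{Lem:Derivations}
Assume Schanuel's conjecture. If $\omega_0,\ldots,\omega_m$ are linearly independent over $\Q$, then for each $j$ there is a derivation $\partial$ of $\C$ with $\eta_\partial(\omega_l)=\delta_{jl}$ for all $l$.
\end{lemma}
\begin{proof}
Put $x_l=-\ii\omega_l$ and $z_l=e^{x_l}$. Let $\F_1$ be the field that they generate, and let $t=\trdeg_\Q\F_1$. The derivations of $\F_1$ form an $\F_1$-space of dimension $t$. Let $\kappa$ be the rank of the linear map
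\[
\partial\mapsto\big(z_l^{-1}\partial z_l-\partial x_l\big)_{l=0}^m.
\]
Let $\Delta$ be its kernel, with field of constants $\F_0$. An element of $\Delta$ is determined by its values on the $x_l$, so the matrix $(\partial x_l)$ has rank $t-\kappa$.

After a unimodular change of basis, the first $m_0$ of the $x_l$ lie in $\F_0$ and the others are linearly independent over $\Q$ modulo $\F_0$. The first $m_0$ of the $z_l$ then lie in $\F_0$ too, so Schanuel's conjecture gives $\trdeg_\Q\F_0\geq m_0$. By Ax's theorem,
\[
t-m_0\geq\trdeg_{\F_0}\F_1\geq(m+1-m_0)+(t-\kappa).
\]
Hence $\kappa=m+1$ and the map is onto. Derivations of $\F_1$ extend to $\C$, and $\eta_\partial(\omega_l)=\ii(z_l^{-1}\partial z_l-\partial x_l)$, so the lemma follows.
\end{proof}

We apply derivations to matrices entry by entry.

\begin{lemma}\label{Lem:Duhamel}
If $A=\sum_\theta\theta E_\theta$ is Hermitian and $U=e^{-\ii A}$, then
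\[
\sum_\theta\eta_\partial(\theta)E_\theta=\ii(\partial U)U^{-1}-\int_0^1e^{-\ii sA}(\partial A)e^{\ii sA}\,ds.
\]
\end{lemma}
\begin{proof}
Write $A=SDS^{-1}$ with $D$ diagonal, and put $B=(\partial S)S^{-1}$. Then
\[
\partial A=\sum_\theta(\partial\theta)E_\theta+[B,A],\qquad
\partial U=\sum_\theta\partial(e^{-\ii\theta})E_\theta+[B,U].
\]
The commutators contribute $\ii(B-UBU^{-1})$ both to $\ii(\partial U)U^{-1}$ and to the integral, so their contributions cancel.
\end{proof}

\begin{theorem}\label{Thm:Schanuel}
Assume Schanuel's conjecture. Then every quantum cellular automaton on $\Z^d$ that is simulated by a lattice Hamiltonian is localized.
\end{theorem}
\begin{proof}
Absorb $\zeta_L$ into $W_L$, and define $P_{L,u}$ and $C_{L,u}$ as in Section~\ref{Section:Energies}. Equation~(\ref{Eqn:Class}) still holds. Let $\Gamma$ now be generated by $2\pi$ and the differences $\theta-\theta'$, where $\theta,\theta'\in\bigcup_uC_{L,u}$ and $L\in\cL$.

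Each such difference is algebraic over the field generated by the couplings. Each $e^{-\ii(\theta-\theta')}$ is an eigenvalue of the map $a\mapsto W_L^*aW_L$, so it is algebraic over the field generated by the entries of the local rule. Thus $\Gamma$ and $e^{\ii\Gamma}$ lie in a field of finite transcendence degree, and Schanuel's conjecture shows that $\Gamma$ spans a finite-dimensional $\Q$-space. By Lemma~\ref{Lem:Denominators}, applied to the double, $\Gamma$ is finitely generated.

Choose a basis $\omega_0=2\pi/p,\omega_1,\ldots,\omega_m$ of $\Gamma$, with coordinate functions $a_0,\ldots,a_m$. For each $L$, choose elements $\theta_u\in C_{L,u}$ and let $\theta_L$ be one of them. For $j\geq1$, define
\[
N_{L,j}=\sum_ua_j(\theta_u-\theta_L)\,P_{L,u}.
\]
These are commuting Hermitian matrices with integer eigenvalues, and $W_L^p$ equals $\exp(-\ii p\sum_{j\geq1}\omega_jN_{L,j})$ up to a phase. So for every $k$ there are $t_j\in[0,2\pi)$ with
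\begin{equation}\label{Eqn:Torus}
W_L^{pk}=\prod_{j=1}^me^{-\ii t_jN_{L,j}}\qquad\text{up to a phase.}
\end{equation}

We claim that each $N_{L,j}$ satisfies the hypothesis of Theorem~\ref{Thm:LR} for every $\mu$, up to an additive scalar and uniformly in $L$. Take $\partial$ from Lemma~\ref{Lem:Derivations} for the index $j$, and put $\Xi=(\partial W_L)W_L^{-1}$. Let $U=e^{-\ii H_L}$. Since $UV_L=V_LW_L$ and $\partial V_L=0$, we have $(\partial U)U^{-1}V_L=V_L\Xi$. On $C_{L,u}$, the function $\eta_\partial$ has the constant value $\eta_\partial(\theta_L)+a_j(\theta_u-\theta_L)$. Lemma~\ref{Lem:Duhamel} therefore gives
\begin{equation}\label{Eqn:N}
N_{L,j}+\eta_\partial(\theta_L)I=\ii\Xi-\sum_x\int_0^1V_L^*e^{-\ii sH_L}(\partial h_{L,x})e^{\ii sH_L}V_L\,ds.
\end{equation}

Each $\partial h_{L,x}$ is a translate of one of finitely many operators. By the consequence of Theorem~\ref{Thm:LR} stated after it, the integral indexed by $x$ is a telescoping sum over $\rho$ of operators supported within distance $\rho$ of $x$. Their norms are $O(e^{-\mu'\rho})$ for every $\mu'$, uniformly in $L$ and $x$.

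It remains to consider $\Xi$. For a matrix unit $a$ at a site $x$, applying $\partial$ to $\alpha(a)=W_L^{-1}aW_L$ gives
\[
[a,\Xi]=\alpha^{-1}\big(\partial\alpha(a)\big).
\]
This operator is supported within distance $2r$ of $x$, and its norm is bounded independently of $L$. Write $\Xi=\sum_Z\Xi_Z$, where $\Xi_Z$ is supported on $Z$ and has zero partial trace over each site of $Z$. Averaging over the unitaries $g$ at $x$ gives
\[
\sum_{Z\ni x}\Xi_Z=\int[\Xi,g]\,g^*\,dg.
\]
Hence $\Xi_Z=0$ when $\diam Z>2r$, and the $\Xi_Z$ with $Z\neq\emptyset$ are uniformly bounded. Taking Hermitian parts in (\ref{Eqn:N}) proves the claim.

By (\ref{Eqn:Torus}) and Theorem~\ref{Thm:LR}, the automaton $\alpha^p$ is localized. For $0\leq k''<p$, we have
\[
\big\|[\alpha^{pk+k''}(a),b]\big\|=\big\|[\alpha^{pk}(a),\alpha^{-k''}(b)]\big\|,
\]
and $\alpha^{-k''}$ enlarges the support of $b$ by at most $pr$. So $\alpha$ is localized.
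\end{proof}

An unconditional proof for transcendental rules remains open. Our methods also do not apply to interactions of infinite range, or to couplings that are retuned for each lattice size.

\end{document}
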